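\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sob}{\textup{\textbf{(S$_\nu$)}}}
\newcommand{\SCinf}{\textup{\textbf{(SC$_\infty$)}}}
\newcommand{\LG}{\textup{\textbf{(LG)}}}
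\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{The generalized porous medium equation on graphs:\\
short proofs of existence, extinction, and mass balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three main theorems of Bianchi, Hua, Setti and
Wojciechowski on the generalized porous medium equation on weighted graphs.
The minimal and maximal pointwise solutions for bounded data are obtained by
a monotone iteration that solves one scalar equation at each vertex, so that
no parabolic theory on finite subgraphs is needed. Finite-time extinction,
with the original constants, follows from a one-step energy estimate and the
inequality of arithmetic and geometric means. The generalized mass balance
follows by testing a truncation of the solution against recursively defined
cut-off functions. The graphs need not be locally finite and may carry any
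killing term.
\end{abstract}

\section{Introduction}

The \emph{generalized porous medium equation} is a basic model of nonlinear
diffusion, whose Euclidean theory is presented in \cite{Vaz}. We consider its
Cauchy problem
\begin{equation}\tag{Cauchy-GPME}\label{eq:CP}
\begin{cases}
(\partial_t+\Delta\Phi)u=f & \text{on }(0,T)\times X\\
u(0,\cdot)=u_0 & \text{on }X
\end{cases}
\end{equation}
on a weighted graph $G=(X,w,\kappa,\mu)$, with Laplacian
\[
\Delta g(x)=\frac1{\mu(x)}\sum_{y\in X}w(x,y)\bigl(g(x)-g(y)\bigr)
+\frac{\kappa(x)}{\mu(x)}g(x).
\]
Here $\Phi u=\phi\circ u$, and throughout $\phi\colon\R\to\R$ is continuous
and nondecreasing with $\phi(0)=0$. The signed powers
$\phi_m(s)=s^m:=s|s|^{m-1}$, $m>0$, are the model case.

Mild solutions with $\ell^1$ data were constructed in \cite{BSW} and, on
arbitrary graphs, by means of the results of \cite{BKSW}. Bianchi, Hua, Setti
and Wojciechowski \cite{BHSW} then proved the three theorems below. Their
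sequel \cite{BHSW2} uses the first one to characterize stochastic
completeness at infinity, and studies the mass balance for pointwise
solutions. S\"urig and Zhao \cite{SZ} treat existence, extinction and mass
conservation for a doubly nonlinear equation on locally finite graphs. The
purpose of this note is to simplify the proofs in \cite{BHSW} without
weakening the statements. Definitions are given in Section~\ref{sec:prelim}.

The first theorem holds on every graph.

\begin{mainthm}[see Theorem~\ref{thm:extremal}]\label{main:1}
Let $u_0\in\ell^\infty(X)$, $f\in C([0,\infty);\ell^\infty(X))$,
$A\le\min\{0,\inf u_0\}$ and $B\ge\max\{0,\sup u_0\}$. Put
\begin{equation}\label{eq:barriers}
a(t):=A-\int_0^t\norm{f^-(s)}{\infty}\,ds,
\qquad
b(t):=B+\int_0^t\norm{f^+(s)}{\infty}\,ds.
\end{equation}
Then \eqref{eq:CP} has global pointwise solutions $\underline u,\overline u$
with $a\le\underline u\le\overline u\le b$, and every pointwise solution on
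$[0,T]\times X$ lying between $a$ and $b$ lies between $\underline u$ and
$\overline u$.
\end{mainthm}

The proof in \cite{BHSW} starts from a parabolic comparison principle on
finite sets with exterior data. It then solves finite systems with
time-dependent boundary values, shows that their solutions are monotone in
the domain, and passes to the limit through Dini's theorem. We split the
Laplacian into its diagonal and off-diagonal parts, $\Delta=\Deg-W$, and
iterate on the whole graph:
\[
v_0=a,\qquad
\partial_tv_k+\Deg\Phi v_k=f+W\Phi v_{k-1},\qquad v_k(0)=u_0.
\]
The vertices decouple, so only scalar equations have to be solved and
compared. The iterates increase to $\underline u$. This device is classical.
It is a nonlinear form of Feller's construction of minimal solutions
\cite{Fel} and an instance of monotone iteration \cite{Sat}. Infinite
quasimonotone systems are studied in \cite{MO,BiSc,Cid}. The closest of these
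works is Cid's \cite{Cid}, which passes from scalar problems to systems by
Tarski's fixed point theorem. For \eqref{eq:CP}, induction and dominated
convergence are enough, and we use none of these general results.

The other two theorems concern the $\ell^1$-mild solution $u$ for $f=0$.

\begin{mainthm}[see Theorem~\ref{thm:extinction}]\label{main:2}
Suppose that the Sobolev inequality \Sob{} holds for some $\nu>2$ and that
$\phi=\phi_m$ with $0<m<2/\nu$. If $u_0\in\ell^1(X,\mu)\cap\ell^q(X,\mu)$
with $q\ge\nu(1-m)/(\nu-2)$, then $u$ vanishes after a finite time.
\end{mainthm}

We start from the same estimate for one Euler step as \cite{BHSW}, a discrete
version of the classical energy argument \cite{BC}. In \cite{BHSW} it is
turned into an integral inequality, extended to all time intervals by
restarting the semigroup, and integrated by a lemma of Bihari type. One
application of the inequality of arithmetic and geometric means replaces
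these three stages.

\begin{mainthm}[see Theorem~\ref{thm:mass}]\label{main:3}
Suppose that $G$ is stochastically complete at infinity, and that
$\mu(X)<\infty$ or $\limsup_{r\downarrow0}\phi(r)/r<\infty$. If
$0\le u_0\in\ell^1(X,\mu)$, then
\begin{equation}\label{eq:balance}
\norm{u(t)}{1}+\int_0^t\sum_{x\in X}\kappa(x)\phi(u(s,x))\,ds=\norm{u_0}{1}
\qquad\text{for all }t\ge0.
\end{equation}
\end{mainthm}

As in \cite{BHSW}, we integrate the equation in time. The argument there
continues with a no-flux identity, which rests on the self-adjoint Dirichlet
Laplacian, its resolvents on $\ell^1$ and $\ell^\infty$, and the
characterization of stochastic completeness at infinity by a Green's formula.
We observe that one inequality in \eqref{eq:balance} is Fatou's lemma, and
that the other needs only cut-off functions with a one-sided bound on their
Laplacian. The splitting $\Delta=\Deg-W$ produces these in a few lines.
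Bounded and unbounded data are treated together.

Section~\ref{sec:prelim} fixes the setting, and
Sections~\ref{sec:pointwise}, \ref{sec:extinction} and~\ref{sec:mass} contain
the three proofs. Beyond elementary analysis, they use only Peano's theorem
in dimension one. For completeness, Appendix~\ref{sec:appendix} checks, by
the Crandall--Liggett theorem, that the mild solution is well defined.

\section{Preliminaries}\label{sec:prelim}

This section collects the definitions, which are those of \cite{BHSW}, and
two consequences of the symmetry of the edge weights.

\subsection{Graphs and the formal Laplacian}

A \emph{graph} $G=(X,w,\kappa,\mu)$ consists of a countable set $X$,
functions $\kappa\colon X\to[0,\infty)$ and $\mu\colon X\to(0,\infty)$, and a
symmetric function $w\colon X\times X\to[0,\infty)$ with $w(x,x)=0$ and
$\sum_yw(x,y)<\infty$ for all $x$. Connectedness will play no role. An
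\emph{exhaustion} is an increasing sequence of finite sets with union $X$. We
write $C_c(X)$ for the finitely supported functions, $\norm{\cdot}{p}$ for
the norm of $\ell^p=\ell^p(X,\mu)$, and $\ip gh=\sum_xg(x)h(x)\mu(x)$. Also,
$g^\pm=\max\{\pm g,0\}$ and $g\wedge h=\min\{g,h\}$.

The Laplacian is defined on the space $\cF\supseteq\ell^\infty$ of functions
$g$ with $\sum_yw(x,y)|g(y)|<\infty$ for all $x$. There
$\Delta g=\Deg g-Wg$, where
\[
\Deg(x):=\frac{\kappa(x)+\sum_yw(x,y)}{\mu(x)},
\qquad
Wg(x):=\frac1{\mu(x)}\sum_{y\in X}w(x,y)g(y).
\]
The operator $W$ preserves order. By dominated convergence, $Wg_n\to Wg$
pointwise whenever the $g_n$ are uniformly bounded and $g_n\to g$ pointwise.

For $g\in\ell^\infty$ and $h\in C_c(X)$, the symmetry of $w$ and Fubini's
theorem give Green's formula
\begin{equation}\label{eq:green}
\ip{\Delta g}{h}=\ip{g}{\Delta h}=\Q(g,h),
\end{equation}
where
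\[
\Q(g,h):=\frac12\sum_{x,y}w(x,y)\bigl(g(x)-g(y)\bigr)\bigl(h(x)-h(y)\bigr)
+\sum_x\kappa(x)g(x)h(x).
\]
Moreover, if $E\subseteq X$ is finite and $z\in\ell^\infty$ satisfies $z\ge0$
on $E$ and $z\le0$ off $E$, then
\begin{equation}\label{eq:sign}
\sum_{x\in E}\Delta z(x)\mu(x)\ge\sum_{x\in X}\kappa(x)z^+(x)\ge0.
\end{equation}
Indeed, the terms $w(x,y)(z(x)-z(y))$ with $x,y\in E$ cancel in pairs, and
those with $x\in E$, $y\notin E$ are nonnegative.

\subsection{Solutions}

\begin{definition}[Pointwise solution]
Let $\Omega\subseteq X$ and let $v\colon[0,T]\times X\to\R$ satisfy
$\Phi v(t)\in\cF$ for $0<t<T$. We call $v$ a \emph{supersolution in $\Omega$}
if, for all $x\in\Omega$, we have $v(\cdot,x)\in C([0,T])\cap C^1((0,T))$ and
\[
(\partial_t+\Delta\Phi)v(\cdot,x)\ge f(\cdot,x)\ \text{ on }(0,T),
\qquad v(0,x)\ge u_0(x).
\]
If equality holds in both, $v$ is a \emph{solution in $\Omega$}. A solution
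in $X$ is a \emph{pointwise solution} of \eqref{eq:CP}. A function on
$[0,\infty)\times X$ is a \emph{global} solution if it is a solution for
every $T>0$.
\end{definition}

Now let $f=0$. Given an exhaustion $(X_n)$, $\lambda>0$ and $g\in\ell^1$, let
$J_{\lambda,n}g$ denote the solution $v$ of
\begin{equation}\label{eq:finite}
v+\lambda\Delta\Phi v=g\ \text{ on }X_n,\qquad v=0\ \text{ off }X_n.
\end{equation}
The resolvents $J_\lambda$ are defined by fixing an exhaustion along which,
for all $\lambda$ and $g$,
\begin{equation}\label{eq:resolvent}
J_\lambda g:=\lim_{n\to\infty}J_{\lambda,n}g\ \text{ exists in }\ell^1
\qquad\text{and}\qquad
(\id+\lambda\Delta\Phi)J_\lambda g=g\ \text{ on }X.
\end{equation}

\begin{definition}[Mild solution]\label{def:mild}
The \emph{mild solution} with initial datum $u_0\in\ell^1$ is the curve
$u\in C([0,\infty);\ell^1)$ given by
\begin{equation}\label{eq:mild}
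u(t)=\lim_{\lambda\downarrow0}J_\lambda^{\lceil t/\lambda\rceil}u_0
\qquad\text{in }\ell^1,\text{ locally uniformly in }t\ge0.
\end{equation}
\end{definition}

This is the solution denoted by $S(t)u_0$ in \cite[Section~4.1 and
Remark~5.4]{BHSW}. Our proofs apply to any exhaustion satisfying
\eqref{eq:resolvent}, and hence to the one fixed there. The existence of
these limits is verified in Appendix~\ref{sec:appendix}.

\begin{remark}[The choice of resolvents]
One cannot allow arbitrary $\ell^1$ solutions of the Euler scheme in
Theorem~\ref{main:3}. Take the path $X=\{0,1,2,\dots\}$ with unit weights,
$\kappa=0$ and $\phi=\id$, and put $h(n)=n+2^{-n}$ and
$\mu(n)=2^{-n-1}/h(n)$. Then $\Delta h=-h$ and $\norm h1=1$. Every solution
of $\Delta g=-g$ is a multiple of the unbounded function $h$, so the graph is
stochastically complete at infinity. Yet the functions $(1-\lambda)^{-k}h$
solve the Euler scheme, and their limit $e^th$ gains mass.
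\end{remark}

\subsection{Assumptions}

The following conditions are in force only where they are stated.
\begin{itemize}[leftmargin=4.5em]
\item[\Sob] There is $C_\nu>0$ with $\norm{\psi}{\nu}^2\le C_\nu\Q(\psi,\psi)$
for all $\psi\in C_c(X)$. Here $\nu>2$.
\item[\SCinf] $G$ is stochastically complete at infinity: the only bounded
solution of $h+\Delta h=0$ is $h=0$.
\item[\LG] $\limsup_{r\downarrow0}\phi(r)/r<\infty$.
\end{itemize}

\section{Monotone iteration and bounded pointwise solutions}
\label{sec:pointwise}

In this section we prove Theorem~\ref{main:1}. We first treat the equation at
a single vertex.

\subsection{A scalar comparison principle}

\begin{lemma}\label{lem:scalar}
Let $d\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $y,z\in C([0,T])\cap C^1((0,T))$ satisfy $y(0)\le z(0)$ and
$y'+d\phi(y)\le z'+d\phi(z)$ on $(0,T)$, then $y\le z$.
\item For $g\in C([0,\infty))$ and $z_0\in\R$, there is a unique
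$z\in C^1([0,\infty))$ with $z'+d\phi(z)=g$ and $z(0)=z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Suppose that $y(t)>z(t)$, and let $s$ be the last time before $t$ with
$y(s)\le z(s)$. On $(s,t)$ we have $(y-z)'\le d(\phi(z)-\phi(y))\le0$. Hence
$y(t)\le z(t)$, a contradiction.

(ii): By Peano's theorem there is a local solution, and it can be continued
as long as it stays bounded. Comparing it with $\pm(|z_0|+\int_0^t|g|)$ by
(i) shows that it is bounded on bounded intervals. Uniqueness also follows
from (i).
\end{proof}

\subsection{Extremal pointwise solutions}

The next statement contains all six assertions of \cite[Theorem~3.4]{BHSW}.
In (ii) and (iii), the competitor $v$ is no longer required to be bounded.

\begin{theorem}\label{thm:extremal}
Let $G$ be a graph, and let $u_0,f,a,b$ be as in Theorem~\ref{main:1}. There
are global pointwise solutions $\underline u,\overline u$ of \eqref{eq:CP}
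with the following properties, where $T>0$ and $v$ is any pointwise solution
on $[0,T]\times X$ with the same data.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $a\le\underline u\le\overline u\le b$. In particular, both are bounded
on $[0,T]\times X$.
\item If $v\ge a$, then $v\ge\underline u$.
\item If $v\le b$, then $v\le\overline u$.
\item If $a\le v\le b$, then $\underline u\le v\le\overline u$.
\item If $\int_0^\infty\norm{f(t)}{\infty}\,dt<\infty$, then $\underline u$
and $\overline u$ are bounded on $[0,\infty)\times X$.
\item Let $(\Omega_n)$ be any exhaustion. For each $n$, exactly one global
solution in $\Omega_n$ equals $a$ off $\Omega_n$, and these solutions
increase pointwise to $\underline u$. With $b$ in place of $a$, they decrease
to $\overline u$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cB$ be the set of functions $v$ on $[0,\infty)\times X$ that are
continuous in $t$ and satisfy $a\le v\le b$. For $v\in\cB$ we have
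\begin{equation}\label{eq:bound}
\phi(a(T))\le\Phi v\le\phi(b(T))\qquad\text{on }[0,T]\times X.
\end{equation}
Hence the series $W\Phi v(t,x)$ converges locally uniformly in $t$, and its
sum is continuous in $t$.

\step{Step 1: An order-preserving map.}
For $v\in\cB$, let $\cT v$ be the solution $z$ of
\[
\partial_tz+\Deg\Phi z=f+W\Phi v,\qquad z(0)=u_0,
\]
given at each vertex by Lemma~\ref{lem:scalar}(ii). Since $W\Phi$ preserves
order, so does $\cT$, by Lemma~\ref{lem:scalar}(i). We have
$\partial_ta\le f$ and $\Delta\Phi a=(\kappa/\mu)\phi(a)\le0$, so that
\[
\partial_ta+\Deg\Phi a\le f+W\Phi a,\qquad a(0)\le u_0.
\]
Thus $a\le\cT a$ by Lemma~\ref{lem:scalar}(i), and likewise $\cT b\le b$.
Therefore $\cT$ maps $\cB$ into itself.

\step{Step 2: The iteration and its limit.}
Let $\Omega_1\subseteq\Omega_2\subseteq\cdots$ be any subsets of $X$, with
union $\Omega$, and set
\begin{equation}\label{eq:iteration}
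v_0:=a,\qquad
v_k:=\begin{cases}\cT v_{k-1}&\text{on }\Omega_k\\ a&\text{off }\Omega_k.\end{cases}
\end{equation}
(For (i)--(v) we need only the case $\Omega_k=X$, in which $v_k=\cT^ka$.) By
Step~1 and induction, $v_k\in\cB$ and $v_{k-1}\le v_k$. Let $u_\Omega$ be the
pointwise limit. For $x\in\Omega$ and large $k$,
\[
v_k(t,x)=u_0(x)+\int_0^t\bigl(f+W\Phi v_{k-1}-\Deg\Phi v_k\bigr)(s,x)\,ds.
\]
By \eqref{eq:bound} and dominated convergence,
\[
u_\Omega(t,x)=u_0(x)+\int_0^t\bigl(f-\Delta\Phi u_\Omega\bigr)(s,x)\,ds.
\]
The integrand is locally bounded, so $u_\Omega(\cdot,x)$ is continuous. As
$u_\Omega=a$ off $\Omega$, we get $u_\Omega\in\cB$. The integrand is
therefore continuous, and $u_\Omega$ is a global solution in $\Omega$.

\step{Step 3: Minimality.}
Let $v$ be a supersolution in $\Omega$ with $v\ge a=v_0$ on $[0,T]\times X$.
If $v_{k-1}\le v$, then on $(0,T)\times\Omega_k$
\[
\partial_tv_k+\Deg\Phi v_k=f+W\Phi v_{k-1}\le f+W\Phi v
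\le\partial_tv+\Deg\Phi v.
\]
So $v_k\le v$ on $\Omega_k$ by Lemma~\ref{lem:scalar}(i), and $v_k=a\le v$
elsewhere. By induction, $u_\Omega\le v$. Thus $u_\Omega$ is the least
supersolution in $\Omega$ above $a$. In particular, it depends only on
$\Omega$, and it increases with $\Omega$.

\step{Step 4: Proof of (i)--(v).}
The function $\underline u:=u_X\in\cB$ satisfies (ii). The substitution
$u\mapsto-u$ replaces $\phi(s),u_0,f,a,b$ by $-\phi(-s),-u_0,-f,-b,-a$, which
satisfy the same hypotheses. It therefore yields a global pointwise solution
$\overline u\in\cB$ satisfying (iii). Taking $v=\overline u$ in (ii) gives
(i), and (iv) combines (ii) and (iii). Under the hypothesis of (v), $a$ and
$b$ are bounded.

\step{Step 5: Proof of (vi).}
By the same substitution, it suffices to consider $a$. Let $(v_k)$ be the
iterates \eqref{eq:iteration} for the exhaustion $(\Omega_k)$, so that
$v_k\uparrow u_X$. Since $v_n$ is also the $n$th iterate for the sequence
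$\Omega_1,\dots,\Omega_n,\Omega_n,\dots$, we have
\[
v_n\le u_{\Omega_n}\le u_{\Omega_{n+1}}\le u_X.
\]
Hence $u_{\Omega_n}\uparrow\underline u$. Uniqueness is the usual $\ell^1$
argument, as in \cite[Theorem~3.1]{BHSW}. If $v,\hat v$ are solutions in
$\Omega_n$ that agree off $\Omega_n$, then \eqref{eq:sign} gives, for almost
every $t$,
\[
\frac{d}{dt}\norm{(v-\hat v)^+}{1}
=-\sum_{x:\,v(t,x)>\hat v(t,x)}\Delta(\Phi v-\Phi\hat v)(t,x)\,\mu(x)\le0.
\]
The norm is a finite sum, is locally Lipschitz for $t>0$, and tends to $0$ as
$t\downarrow0$. So $v\le\hat v$, and by symmetry $v=\hat v$.
\end{proof}

\section{Mild solutions: resolvent estimates and extinction}
\label{sec:extinction}

From now on $f=0$. We estimate one step of the Euler scheme and then deduce
Theorem~\ref{main:2}.

\subsection{Estimates for one Euler step}

The first estimate holds for every $\phi$ and will be used again in
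Section~\ref{sec:mass}.

\begin{lemma}\label{lem:l1}
Let $g\in\ell^1$, and let $v=J_{\lambda,n}g$ or $v=J_\lambda g$. Then
\[
\norm{v^\pm}{1}+\lambda\sum_{x\in X}\kappa(x)(\Phi v)^\pm(x)\le\norm{g^\pm}{1}.
\]
In particular, $\norm v1\le\norm g1$, and $v\ge0$ if $g\ge0$.
\end{lemma}

\begin{proof}
For $v=J_{\lambda,n}g$, multiply \eqref{eq:finite} by $\pm\mu$, sum over
$E=\{\pm v>0\}\subseteq X_n$, and apply \eqref{eq:sign} to $z=\pm\Phi v$.
Fatou's lemma gives the case $v=J_\lambda g$.
\end{proof}

For the rest of this section, assume \Sob{} and let
\begin{equation}\label{eq:range}
\phi=\phi_m,\qquad 0<m<\frac2\nu,\qquad
\alpha:=\frac{\nu(1-m)}{\nu-2}\le q<\infty.
\end{equation}
Put $r:=(m+q-1)/2$ and $p:=\nu r$. Since $\alpha>1$ and
$2(p-q)=(\nu-2)(q-\alpha)$, we have $1<q\le p$. The constants
$\delta_q,\gamma_q,K_{m,q,\nu}$ of \cite{BHSW} are
\[
\delta:=\frac{2(p-1)}{\nu(q-1)}=1-\frac{2-\nu m}{\nu(q-1)}\in(0,1),\qquad
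\gamma:=\frac{2(p-q)}{\nu(q-1)}\ge0,\qquad
K:=\frac{qm(q-1)}{r^2C_\nu}.
\]
The following computation is the one that opens the proof of
\cite[Lemma~4.5]{BHSW}.

\begin{lemma}\label{lem:energy}
If $M>0$ and $g\in\ell^1\cap\ell^q$ satisfies $\norm g1\le M$, then
\[
\norm{J_\lambda g}{q}^q+\lambda KM^{-\gamma}\norm{J_\lambda g}{q}^{q\delta}
\le\norm gq^q.
\]
\end{lemma}

\begin{proof}
By Fatou's lemma, it suffices to prove this for $v=J_{\lambda,n}g\in C_c(X)$.
For real $\xi\le\zeta$ of any signs, the Cauchy--Schwarz inequality gives the
Stroock--Varopoulos inequality
\[
\frac{|\zeta^r-\xi^r|^2}{r^2}
=\Bigl(\int_\xi^\zeta|s|^{r-1}ds\Bigr)^2
\le\int_\xi^\zeta|s|^{m-1}ds\int_\xi^\zeta|s|^{q-2}ds
=\frac{(\zeta^m-\xi^m)(\zeta^{q-1}-\xi^{q-1})}{m(q-1)}.
\]
We apply it to each term of $\Q$, with one endpoint equal to $0$ for the
killing terms, and obtain $q\Q(v^m,v^{q-1})\ge KC_\nu\Q(v^r,v^r)$. By the
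convexity of $|\cdot|^q$, \eqref{eq:finite}, \eqref{eq:green} and \Sob,
\[
\norm gq^q-\norm vq^q\ge q\ip{g-v}{v^{q-1}}=\lambda q\,\Q(v^m,v^{q-1})
\ge\lambda K\norm{v^r}{\nu}^2=\lambda K\norm vp^{2r}.
\]
Finally, raise H\"older's inequality
$\norm vq^q\le\norm v1^{(p-q)/(p-1)}\norm vp^{p(q-1)/(p-1)}$ to the power
$\delta$. As $\norm v1\le M$ by Lemma~\ref{lem:l1}, this gives
$\norm vq^{q\delta}\le M^\gamma\norm vp^{2r}$.
\end{proof}

\subsection{Extinction}

We now obtain the quantitative statement \cite[Theorem~4.6]{BHSW}.

\begin{theorem}\label{thm:extinction}
Assume \Sob{} and \eqref{eq:range}. Let $u_0\in\ell^1\cap\ell^q$ with
$M:=\norm{u_0}{1}>0$. Then the mild solution satisfies
\[
\norm{u(t)}{q}^{q(1-\delta)}
\le\Bigl(\norm{u_0}{q}^{q(1-\delta)}-(1-\delta)KM^{-\gamma}t\Bigr)^+
\qquad\text{for all }t\ge0.
\]
In particular, $u(t)=0$ for
$t\ge M^\gamma\norm{u_0}{q}^{q(1-\delta)}/((1-\delta)K)$.
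\end{theorem}

\begin{proof}
We may assume that $t>0$ and $u(t)\ne0$. Fix $0<\eta<\norm{u(t)}{q}^q$, and
put $C:=KM^{-\gamma}$ and $y_k:=\norm{J_{t/N}^ku_0}{q}^q$ for
$0\le k\le N$. Lemmas~\ref{lem:l1} and~\ref{lem:energy} give
$y_{k-1}-y_k\ge(Ct/N)\,y_k^\delta$. For large $N$, \eqref{eq:mild} and
Fatou's lemma give $y_N>\eta$, and then
\[
\frac{y_0^{1-\delta}-\eta^{1-\delta}}{1-\delta}
\ge\int_{y_N}^{y_0}\frac{dy}{y^\delta}
\ge\sum_{k=1}^N\frac{y_{k-1}-y_k}{y_{k-1}^\delta}
\ge\frac{Ct}{N}\sum_{k=1}^N\Bigl(\frac{y_k}{y_{k-1}}\Bigr)^{\delta}
\ge Ct\Bigl(\frac{\eta}{y_0}\Bigr)^{\delta/N}.
\]
The last step is the inequality of arithmetic and geometric means, in which
the product telescopes. Letting $N\to\infty$ yields
$\eta^{1-\delta}\le y_0^{1-\delta}-(1-\delta)Ct$. Now let
$\eta\uparrow\norm{u(t)}{q}^q$.
\end{proof}

\section{Cut-off functions and the generalized mass balance}\label{sec:mass}

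We return to a general $\phi$ and prove Theorem~\ref{main:3}. Expressing
conservativeness through approximations of the constant $1$ is a familiar
idea in the theory of Dirichlet forms; see \cite[Section~1.6]{FOT} and, for
graphs with killing, \cite{KL} and \cite[Chapter~7]{KLW}. On manifolds,
Laplacian cut-offs were used for mass conservation in \cite{BS}. We need only
a one-sided bound, which comes from the elliptic version of
\eqref{eq:iteration}.

\begin{lemma}\label{lem:cutoff}
If \SCinf{} holds, there are $e_n\in C_c(X)$ with $0\le e_n\uparrow1$
pointwise and
\[
\Delta e_n\le1-e_n+\kappa/\mu\qquad\text{on }X.
\]
\end{lemma}

\begin{proof}
Set
\[
e_0:=0,\qquad e_n:=\mathbf 1_{X_n}\,\frac{1+\kappa/\mu+We_{n-1}}{1+\Deg}.
\]
Since $W1=\Deg-\kappa/\mu$, induction gives $0\le e_{n-1}\le e_n\le1$. Hence
$(1+\Deg)e_n\le1+\kappa/\mu+We_n$, which is the stated inequality. The limit
$e$ satisfies $e+\Delta e=1+\kappa/\mu=1+\Delta1$. Applying \SCinf{} to
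$h=1-e$ gives $e=1$.
\end{proof}

The following is \cite[Theorem~5.5]{BHSW}.

\begin{theorem}\label{thm:mass}
Assume \SCinf, and assume that $\mu(X)<\infty$ or that \LG{} holds. For every
$0\le u_0\in\ell^1$, the mild solution satisfies \eqref{eq:balance}.
Consequently, $\norm{u(t)}{1}$ is locally absolutely continuous in $t$, with
derivative $-\sum_x\kappa(x)\phi(u(t,x))$ almost everywhere.
\end{theorem}

\begin{proof}
Fix $t>0$, and put $\lambda:=t/N$ and $u_k:=J_\lambda^ku_0$. By
Lemma~\ref{lem:l1}, $u_k\ge0$, and hence $u\ge0$. As $N\to\infty$,
\eqref{eq:mild} gives $u_N\to u(t)$ and
\begin{equation}\label{eq:riemann}
\lambda\sum_{k=1}^N\psi(u_k(x))\longrightarrow\int_0^t\psi(u(s,x))\,ds
\end{equation}
for all $x\in X$ and all continuous $\psi\colon\R\to\R$. Write
$F(x):=\int_0^t\phi(u(s,x))\,ds$. By Tonelli's theorem, the integral in
\eqref{eq:balance} equals $\sum_X\kappa F$.

\step{Step 1: No mass is created.}
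Summing Lemma~\ref{lem:l1} over the $N$ steps gives
\[
\norm{u_N}{1}+\sum_{x\in X}\kappa(x)\,\lambda\sum_{k=1}^N\phi(u_k(x))
\le\norm{u_0}{1}.
\]
By \eqref{eq:riemann} and Fatou's lemma,
$\norm{u(t)}{1}+\sum_X\kappa F\le\norm{u_0}{1}$.

\step{Step 2: No mass is lost at infinity.}
Fix $R>0$. The truncations satisfy
\[
u_k\wedge R+\lambda\Delta\Phi(u_k\wedge R)\ge u_{k-1}\wedge R.
\]
Indeed, at a vertex where $u_k\le R$ we have
$\Delta\Phi(u_k\wedge R)\ge\Delta\Phi u_k$, so the left side is at least
$u_{k-1}$. At any other vertex, $\Phi(u_k\wedge R)$ attains its maximum
$\phi(R)\ge0$, so the left side is at least $R$. We sum over $k$ and let
$N\to\infty$. Since $0\le\lambda\sum_k\Phi(u_k\wedge R)\le t\phi(R)$,
\eqref{eq:riemann} and dominated convergence give
\[
\Delta H\ge u_0\wedge R-u(t),
\qquad\text{where }H(x):=\int_0^t\phi(u(s,x)\wedge R)\,ds.
\]
The function $H$ is bounded and $0\le H\le F$. Moreover, $H\in\ell^1$. This
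is clear if $\mu(X)<\infty$. Under \LG{}, there is $C_R$ with
$\phi(s\wedge R)\le C_Rs$ for all $s\ge0$, so
$\norm H1\le C_Rt\norm{u_0}{1}$ by Step~1. Now \eqref{eq:green} and
Lemma~\ref{lem:cutoff} yield
\[
\ip{u_0\wedge R-u(t)}{e_n}\le\ip{\Delta H}{e_n}=\ip{H}{\Delta e_n}
\le\ip{H}{1-e_n}+\sum_X\kappa F.
\]
As $n\to\infty$, dominated convergence gives
$\norm{u_0\wedge R}{1}-\norm{u(t)}{1}\le\sum_X\kappa F$. Letting $R\to\infty$
completes the proof.
\end{proof}

\appendix
\section{Auxiliary results}\label{sec:appendix}

We verify here that Definition~\ref{def:mild} makes sense. This is due to
\cite[Theorem~3.11]{BKSW}, after \cite{BSW}, and is quoted without proof in
\cite{BHSW}. We follow the exhaustion strategy of those works.

We use the Crandall--Liggett theorem \cite{CL} in the following form. Let
$\mathcal A$ be a densely defined, possibly nonlinear, operator on a Banach
space. Suppose that, for every $\lambda>0$, $\id+\lambda\mathcal A$ maps its
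domain bijectively onto the space and has a $1$-Lipschitz inverse
$J_\lambda$. Then, for every $u_0$, $J_\lambda^{\lceil t/\lambda\rceil}u_0$
converges as $\lambda\downarrow0$, locally uniformly in $t\ge0$, to a
continuous curve.

\begin{proposition}
Problem \eqref{eq:finite} has a unique solution. Every exhaustion has a
subsequence for which \eqref{eq:resolvent} holds, and the limit
\eqref{eq:mild} then exists and is continuous.
\end{proposition}

\begin{proof}
We pass from the finite problems to the resolvents, and then to the operator.

\step{Step 1: The finite problems.}
Let $R:=\max_{X_n}|g|$, and extend functions on $X_n$ by zero. Each map
$s\mapsto s+\lambda\Deg(x)\phi(s)$ is an increasing homeomorphism of $\R$. So
$v\mapsto(\id+\lambda\Deg\Phi)^{-1}(g+\lambda W\Phi v)$ is a continuous,
order-preserving map of $[-R,R]^{X_n}$ into itself. Its iterates from $-R$
increase to a solution of \eqref{eq:finite}.

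Suppose that $v,\hat v\in C_c(X)$ satisfy $v+\lambda\Delta\Phi v=g$ and
$\hat v+\lambda\Delta\Phi\hat v=\hat g$ on $E=\{v>\hat v\}$. Summing the
difference over $E$ against $\mu$ and using \eqref{eq:sign}, we get
\begin{equation}\label{eq:contraction}
\norm{(v-\hat v)^+}{1}\le\norm{(g-\hat g)^+}{1}.
\end{equation}
Hence $J_{\lambda,n}$ is well defined, preserves order, fixes $0$, and is
$1$-Lipschitz on $\ell^1$. Directly from \eqref{eq:finite},
\begin{equation}\label{eq:identity}
J_{\lambda,n}g
=J_{\lambda',n}\Bigl(\frac{\lambda'}{\lambda}g
+\Bigl(1-\frac{\lambda'}{\lambda}\Bigr)J_{\lambda,n}g\Bigr),
\end{equation}
so that
$\norm{J_{\lambda,n}g-J_{\lambda',n}g}{1}\le2|1-\lambda'/\lambda|\,\norm g1$.
The maps $(\lambda,g)\mapsto J_{\lambda,n}g$ are therefore equicontinuous.

\step{Step 2: The resolvents.}
Write $v_n:=J_{\lambda,n}g$. If $g\ge0$, then $\{v_n>v_{n+1}\}\subseteq X_n$,
and \eqref{eq:contraction} shows that $v_n$ increases to some $v\in\ell^1$.
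By \eqref{eq:finite}, $W\Phi v_n(x)$ is bounded in $n$ for each $x$, so
$\Phi v\in\cF$ by monotone convergence. The case $g\le0$ is symmetric. For
general $g$, the functions $v_n$ lie between the limits belonging to $-g^-$
and $g^+$. By dominated convergence, $(v_n)$ is relatively compact in
$\ell^1$, and every limit point $v$ satisfies $\Phi v\in\cF$ and
$v+\lambda\Delta\Phi v=g$ on $X$. A diagonal argument gives a subsequence
that converges for a countable dense set of pairs $(\lambda,g)$. By
equicontinuity it converges for all pairs, which proves \eqref{eq:resolvent}.

\step{Step 3: The operator.}
The maps $J_\lambda$ are $1$-Lipschitz and inherit \eqref{eq:identity}, so
they have a common range $D$. If $v\in C_c(X)$, then
$g:=v+\lambda\Delta\Phi v\in\ell^1$ and $J_{\lambda,n}g=v$ for large $n$.
Thus $D\supseteq C_c(X)$ is dense. By \eqref{eq:resolvent}, $J_\lambda$ is
the inverse of $\id+\lambda\mathcal A$ for $\mathcal A:=\Delta\Phi|_D$, and
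the Crandall--Liggett theorem applies.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BC} Ph.~B\'enilan and M.~G. Crandall,
\emph{The continuous dependence on $\varphi$ of solutions of
$u_t-\Delta\varphi(u)=0$}, Indiana Univ. Math. J. \textbf{30} (1981),
161--177.

\bibitem{BHSW} D.~Bianchi, B.~Hua, A.~G. Setti and R.~K. Wojciechowski,
\emph{The generalized porous medium equation on graphs: well-posedness,
extinction, and mass conservation}, arXiv:2607.23091 (2026).

\bibitem{BHSW2} D.~Bianchi, B.~Hua, A.~G. Setti and R.~K. Wojciechowski,
\emph{Nonlinear parabolic characterizations of stochastic completeness at
infinity on weighted graphs}, arXiv:2608.11931 (2026).

\bibitem{BKSW} D.~Bianchi, M.~Keller, A.~G. Setti and R.~K. Wojciechowski,
\emph{On the accretivity and m-accretivity of Laplacians and porous
medium-type operators on graphs}, arXiv:2607.09625 (2026).

\bibitem{BS} D.~Bianchi and A.~G. Setti,
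\emph{Laplacian cut-offs, porous and fast diffusion on manifolds and other
applications}, Calc. Var. Partial Differential Equations \textbf{57} (2018),
Paper No.~4.

\bibitem{BSW} D.~Bianchi, A.~G. Setti and R.~K. Wojciechowski,
\emph{The generalized porous medium equation on graphs: existence and
uniqueness of solutions with $\ell^1$ data}, Calc. Var. Partial Differential
Equations \textbf{61} (2022), Paper No.~171.

\bibitem{BiSc} D.~C. Biles and E.~Schechter,
\emph{Solvability of a finite or infinite system of discontinuous
quasimonotone differential equations}, Proc. Amer. Math. Soc. \textbf{128}
(2000), 3349--3360.

\bibitem{Cid} J.~\'A. Cid,
\emph{On extending existence theory from scalar ordinary differential
equations to infinite quasimonotone systems of functional equations}, Proc.
Amer. Math. Soc. \textbf{133} (2005), 2661--2670.

\bibitem{CL} M.~G. Crandall and T.~M. Liggett,
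\emph{Generation of semi-groups of nonlinear transformations on general
Banach spaces}, Amer. J. Math. \textbf{93} (1971), 265--298.

\bibitem{Fel} W.~Feller,
\emph{On the integro-differential equations of purely discontinuous Markoff
processes}, Trans. Amer. Math. Soc. \textbf{48} (1940), 488--515.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda,
\emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter,
2011.

\bibitem{KL} M.~Keller and D.~Lenz,
\emph{Dirichlet forms and stochastic completeness of graphs and subgraphs},
J. Reine Angew. Math. \textbf{666} (2012), 189--223.

\bibitem{KLW} M.~Keller, D.~Lenz and R.~K. Wojciechowski,
\emph{Graphs and Discrete Dirichlet Spaces}, Grundlehren Math. Wiss. 358,
Springer, 2021.

\bibitem{MO} W.~Mlak and C.~Olech,
\emph{Integration of infinite systems of differential inequalities}, Ann.
Polon. Math. \textbf{13} (1963), 105--112.

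\bibitem{Sat} D.~H. Sattinger,
\emph{Monotone methods in nonlinear elliptic and parabolic boundary value
problems}, Indiana Univ. Math. J. \textbf{21} (1972), 979--1000.

\bibitem{SZ} P.~S\"urig and X.~Zhao,
\emph{Leibenson's equation on graphs}, arXiv:2608.15168 (2026).

\bibitem{Vaz} J.~L. V\'azquez,
\emph{The Porous Medium Equation: Mathematical Theory}, Oxford University
Press, 2007.

\end{thebibliography}
\end{document}
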